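\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\pr}{p_{re}}
\newcommand{\pim}{p_{im}}
\newcommand{\Sre}{\Sigma^{re}}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Dispersive estimates by descent]{Dispersive estimates for principally
normal operators by the method of descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dispersive estimates of Koch and Tataru for
principally normal pseudodifferential operators, with the original
regularity and the whole range of exponents. The codimension two geometry
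and the dependence on a small imaginary part are both read off from one
real Hamiltonian with extra variables. The complex equation is then
handled by an energy identity and the spectral theorem. Several technical
hypotheses turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

When the characteristic set of an operator is curved, waves with different
frequencies separate, and solutions obey better $L^q$ bounds than Sobolev
embedding predicts. For real symbols these are the restriction and
Strichartz estimates, see Keel--Tao~\cite{KeT}. Complex symbols enter
through unique continuation: conjugation by a Carleman weight produces a
characteristic set of codimension two, as in Kenig--Ruiz--Sogge~\cite{KRS}.

Koch and Tataru~\cite{KT} proved such estimates for principally normal
operators with symbols of $C^2$ type. Their result consists of one theorem
for real symbols and three for complex symbols, and each of the three has
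its own proof. The general case uses a Littlewood--Paley theory for the time
dependent imaginary part, together with spaces of bounded $2$-variation.
The involutive case uses a different parametrix. The degenerate case, where
the imaginary part has size $\delta$, combines both methods with
oscillatory integral bounds for a product of three evolutions.

Related estimates for complex symbols are due to Dos Santos
Ferreira~\cite{DS}. Later work includes the semiclassical treatment of real
principal symbols by Koch--Tataru--Zworski~\cite{KTZ}, Tacy's bounds for
joint quasimodes~\cite{Tacy}, and the study of constant coefficient
Carleman multipliers by Jeong--Kwon--Lee~\cite{JKL}. We know of no second
proof of the complex theorems of \cite{KT}. Here we obtain all of them from
one argument, which rests on two observations.

The first is best seen on the operator $\Delta+\la^2+\delta\la\partial_1$ in
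$\R^n$. Add a variable $y$ and consider the real operator
\[
\Delta+\la^2+\partial_1\partial_y \qquad\text{in }\R^{n+1}.
\]
Its characteristic set has $n$ nonvanishing curvatures, so its
Stein--Tomas exponent is $q=2(n+2)/n$. Test the real estimate on
$u(x)\varphi(\delta\la y)$. The right side then involves only $u$,
$(\Delta+\la^2)u$ and $\delta\la\partial_1u$, and the ratio of the $L^2$ and
$L^q$ norms in $y$ produces the factor $\delta^{-1/(n+2)}$. These are
exactly the exponent and the power of $\delta$ in \cite{KT}. In general the
new frequency is a Lagrange multiplier, and bordering a Hessian raises its
rank by two. Directions in which the fundamental solution decays slowly
never have to be examined.

The second observation is that a source concentrated at a single time $s$
is annihilated by $t-s$. The standard $L^2$ estimate, applied to $(t-s)u$,
controls precisely the error made by freezing the imaginary part at time
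$s$. The frozen equation involves one selfadjoint operator, and the spectral
theorem solves it. General sources follow by bisection, and the parametrix
is a least squares inverse.

Several steps are borrowed. From \cite{KT} we keep the canonical form, the
commutator inequality and its propagation by Gronwall's lemma, the frozen
spectral kernel, the use of a fixed time bound at the endpoint, and the
scheme of the real case. All of these are proved below. The real case needs
only the size of wave packets and not their phase; for this point of view
see \cite{MMT}, and for Lemma~\ref{packet} see also \cite{ST}. The
preparation theorem is proved with Mather's Fourier integral~\cite{Ma}.
Bisection is the familiar bootstrap form of the Christ--Kiselev
argument~\cite{CK}. Cuenin~\cite{Cu} used that argument to pass from
quasimode to resolvent bounds for selfadjoint operators.

Section~\ref{results} contains the theorems and the facts we quote, and
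Section~\ref{models} reduces the theorems to a model. Real operators are
treated in Section~\ref{real}. The two observations above are carried out in
Sections~\ref{descent} and~\ref{complex}.

\section{The results at a fixed frequency}\label{results}

\subsection{Assumptions and theorems}
Let $n=d+1\ge2$. We write $(t,x)\in\R\times\R^d$ for points and
$\zeta=(\tau,\xi)$ for frequencies. The norm of $L^2(\R^d)$ is
$\|\cdot\|$, while $L^2=L^2(\R^n)$ and $L^qL^r=L^q_tL^r_x$. For $\la>1$ the
class $S^j_\la$ is defined by
\[
|\partial_{t,x}^\alpha\partial_\zeta^\beta a|\le
c_{\alpha\beta}\,\la^{\frac12(|\alpha|-j)_+-|\beta|}.
\]
Distances are measured in the variables $(t,x,\zeta/\la)$, and a
\emph{cutoff} is a real bump function of these variables, or of
$(t,x,\xi/\la)$. We consider
\[
p=\pr+i\delta\pim,\qquad \pr,\pim\in\la S^2_\la\ \text{real},\qquad
0<\delta\le1,
\]
in $B_\la=\{|(t,x)|<1,\ |\zeta|<\la\}$, and a symbol $\chi\in S^0_\la$
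supported in $B_\la$ at distance $\gtrsim1$ from the boundary. Implicit
constants, and the sizes of all neighbourhoods, are independent of $\la$ and
$\delta$.

The hypotheses are imposed in $B_\la$ and carry the labels of \cite{KT}.
First come principal normality and principal type.
\begin{itemize}
\item[\bf(A1)] $|\{\pr,\pim\}|\lesssim|\pr|+|\pim|+1$.
\item[\bf(A1)$'$] $\{\pr,\pim\}=e_1+e_2\pr+e_3\pim+e_4$, where
$e_1\in\la S^2_\la$, $|e_1|\lesssim|\pr|+|\pim|$, $e_2,e_3\in S^1_\la$ and
$e_4\in S^0_\la$.
\item[\bf(A2)] $|d_\zeta\pr|\gtrsim1$ wherever $|\pr|\ll\la$.
\item[\bf(A2)$'$] $|d_\zeta\pr\wedge d_\zeta\pim|\gtrsim1$ wherever
$|\pr|+|\pim|\ll\la$.
\end{itemize}
In \cite{KT} the last two are written on the zero sets only. They have to
be understood in this uniform sense, since otherwise $p\equiv1$ would be a
counterexample to the theorems.

Let $\Sre=\{\pr=0\}$ and $\Sigma=\{\pr=\pim=0\}$. We say that a bounded
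matrix has \emph{rank $\ge m$} if one of its $m\times m$ minors has size
$\gtrsim1$. This property survives bounded changes of basis with bounded
inverse. Second fundamental forms refer to the fibres over a fixed $(t,x)$,
in the variable $\zeta/\la$. Let $0\le k\le n-2$.
\begin{itemize}
\item[\bf(A3)] The second fundamental form of $\Sre$ has rank $\ge n-1-k$.
\item[\bf(A3)$'$] At each point of $\Sigma$, the second fundamental form of
$\Sigma$ has rank $\ge n-2-k$ in the direction of some unit normal $\nu$.
\item[\bf(A4)] $|\partial_\tau\pr|\gtrsim1$ on $\Sre$.
\item[\bf(A4)$'$] $|\partial_\tau\pr|+|\partial_\tau\pim|\gtrsim1$ on $\Sigma$.
\item[\bf(A5)$'$] In (A3)$'$ one can take the normal with no $\tau$ component.
\item[\bf(A6)$'$] In (A3)$'$ one can take $\nu$ parallel to $d_\zeta\pr$.
\end{itemize}

A pair $(q,r)$ is \emph{$m$-admissible} if
\[
\frac2q+\frac mr=\frac m2,\qquad 2\le q,r\le\infty,\qquad(q,r)\ne(2,\infty).
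\]
The \emph{diagonal} pair is $q=r=2(m+2)/m$. To an admissible pair we attach
\[
\rho=\frac d2-\frac1q-\frac dr,\qquad \gamma=\frac12-\frac1r=\frac2{qm},
\]
\[
\|u\|_Y=\delta^{\gamma}\la^{-\rho}\|u\|_{L^qL^r},\qquad
\|f\|_{Y'}=\delta^{-\gamma}\la^{\rho}\|f\|_{L^{q'}L^{r'}}.
\]
We say that \emph{the dispersive estimates hold} for $(q_1,r_1)$ and
$(q_2,r_2)$ if
\begin{equation}\label{est}
\|\chi^wu\|_{Y_1}\lesssim\|p^wu\|_{L^2+Y_2'}+\|u\|_{L^2}
\end{equation}
and there is a linear operator $K$ such that
\begin{equation}\label{par}
\|Kf\|_{L^2\cap Y_1}+\|(p^wK-1)\chi^wf\|_{L^2}\lesssim\|f\|_{L^2+Y_2'}.
\end{equation}
In the first three theorems $\delta=1$.

\begin{theorem}\label{t1}
Let $p$ be real and satisfy {\rm(A2), (A3)}, and let $m=n-1-k$.

a) The dispersive estimates hold when both pairs are diagonal.

b) Under {\rm(A4)} they hold for any two $m$-admissible pairs.
\end{theorem}

\begin{theorem}\label{t2}
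Assume {\rm(A1)$'$, (A2), (A3)}, and let $m=n-1-k$.

a) The dispersive estimates hold when both pairs are diagonal.

b) Under {\rm(A4)} they hold for $m$-admissible pairs with $q_1,q_2>2$.
\end{theorem}

\begin{theorem}\label{t3}
Assume {\rm(A1), (A2)$'$, (A3)$'$}, and let $m=n-k$.

a) The dispersive estimates hold when both pairs are diagonal.

b) Under {\rm(A4)$'$} they hold for $m$-admissible pairs with $q_1,q_2>2$.
If also {\rm(A5)$'$} holds, then one of $q_1,q_2$ may equal $2$.
\end{theorem}

\begin{theorem}\label{t4}
Let $0<\delta\le1$. Assume {\rm(A1), (A2), (A2)$'$, (A6)$'$}, and
{\rm(A3)} with $k+1$ in place of $k$. Let $m=n-k$.

a) The dispersive estimates hold when both pairs are diagonal.

b) Under {\rm(A4)} they hold for $m$-admissible pairs with $q_1,q_2>2$.
If also {\rm(A5)$'$} holds, then one of $q_1,q_2$ may equal $2$.
\end{theorem}

These contain Theorems 2--5 of the arXiv version of \cite{KT}, where (A2)
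is counted as part of (A2)$'$. They are slightly stronger.
Theorem~\ref{t2}(b) was proved there under one of two extra conditions (B1),
(B2), and (A5)$'$ was required for all mixed norms. Koch and Tataru expected
these conditions to be removable. This is now confirmed, except for
(A5)$'$ when an exponent $q_j$ equals $2$.

\subsection{What we quote}
An operator is $O(M)$ if its norm on square integrable functions is
$\lesssim M$. The following facts about the Weyl calculus are used both in
$\R^n$ and at fixed time.

\smallskip
{\bf(C1)} If $a\in S^0_\la$ then $a^w=O(1)$. If $a$ is also supported at
frequencies $\lesssim\la$, then its kernel is dominated by an integrable
bump on the scale $\la^{-1}$, which gives Bernstein's inequalities. In
particular $a^w$ is then bounded on $Y$ and $Y'$. In $\R^n$ it maps
$L^2\to Y$ and $Y'\to L^2$ with norm $\lesssim\la^{1/2}$.

{\bf(C2)} We have $a^wb^w=(ab)^w+O(\la^{-1})$ for $a,b\in S^1_\la$, and
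$[a^w,b^w]=-i\{a,b\}^w+O(\la^{-2})$ for $a,b\in S^2_\la$. If the cutoffs
$\psi_1,\dots,\psi_j$ equal $1$ near $\supp\chi$, then
$\chi^w(1-\psi_1^w\cdots\psi_j^w)$ is \emph{negligible}: it maps
$L^2\to H^N$ with norm $\lesssim\la^{-N}$ for every $N$.

{\bf(C3)} If $c\in\la S^1_\la$ and $|c|\lesssim1$, then $c^w=O(1)$.

\smallskip
Let $S_{00}$ be the class of symbols all of whose derivatives, of order
zero included, are bounded. After the dilation
$(x,\xi)\to(\la^{-1/2}x,\la^{1/2}\xi)$, the $L^2$ statements in (C1) and
(C2) are the Calder\'on--Vaillancourt theorem and the product expansion
with remainder in $S_{00}$, see \cite[Chapter 4]{Zw}. For (C3) dilate by
$\la^{2/3}$ instead. All derivatives of order $\ge3$ become bounded, and
since $c$ is bounded it lies in $S_{00}$.

For $j\ge1$ the class $S^j_\la$ is stable under products, under reciprocals
of elliptic symbols, and under substitutions and the implicit function
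theorem in the variables $\zeta/\la$. This follows from the chain rule and
the inequality $\sum(k_i-j)_+\le(\sum k_i-j)_+$.

We quote two more results.

\smallskip
{\bf Keel--Tao} \cite[Theorem 1.2]{KeT}. Let $m>0$. Suppose that $U(t)=O(1)$
on $L^2(\R^d)$ and $\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-m/2}$.
Then, for all $m$-admissible pairs, $U$ is bounded from $L^2(\R^d)$ to
$L^qL^r$, and $f\mapsto\int_{s<t}U(t)U(s)^*f(s)\,ds$ is bounded from
$L^{q_2'}L^{r_2'}$ to $L^{q_1}L^{r_1}$.

{\bf Tataru} \cite[Theorem 3]{Ta}. Let $b,c$ be real symbols whose
derivatives of order $\ge2$ are bounded. If $|c|\lesssim|b|$ then
$\|c^wv\|\lesssim\|b^wv\|+\|v\|$.

\smallskip
After dilation by $\la^{1/2}$ the second result applies to
$b,c\in\la S^2_\la$. As in \cite{KT}, it handles the term $e_1$ of (A1)$'$.
We need it only for Theorem~\ref{t2}.

\subsection{The parametrix}
Let $P$ be a closed, densely defined operator on $L^2$, and let
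$G=P^*(1+PP^*)^{-1}$ be its Tikhonov least squares inverse.

\begin{lemma}\label{lsq}
Let $Z=O(1)$ be selfadjoint, and suppose that
$\|Zv\|_Y\lesssim\|v\|_{L^2}+\|P^*v\|_{L^2}$. Then for $f\in L^2$
\[
\|GZf\|_{L^2}+\|(PG-1)Zf\|_{L^2}\lesssim\|f\|_{L^2+Y'}.
\]
\end{lemma}

\begin{proof}
Let $v=(1+PP^*)^{-1}Zf$. The two functions on the left are $P^*v$ and $-v$,
and $\|P^*v\|_{L^2}^2+\|v\|_{L^2}^2=\langle f,Zv\rangle
\lesssim\|f\|_{L^2+Y'}\|Zv\|_{L^2\cap Y}$.
\end{proof}

It follows that only \eqref{est} needs to be proved. Indeed, the hypotheses
of each theorem are unchanged if we conjugate $p$ or exchange the two pairs.
Let $Z=\tilde\chi^w$, where the cutoff $\tilde\chi$ is supported in $B_\la$
and equals $1$ near $\supp\chi$. By \eqref{est} for $\bar p$, the lemma
applies with $P=p^w$ and $Y=Y_2$. It extends to all $f\in L^2+Y_2'$ by
density. Set $K=ZGZ$. Then \eqref{est} for $\tilde\chi$ and $u=GZf$ bounds
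$Kf$. Since $[p^w,Z]=O(1)$, the lemma also bounds $p^wKf-Z^2f$ in $L^2$.
Finally $(Z^2-1)\chi^w$ has a negligible adjoint. This proves \eqref{par}.

\section{Canonical models}\label{models}

Fix $z_0=(0,0,\xi_0)$ with $|\xi_0|\le\la$, and let
$\Omega_\e=\{|t|,\ |x|,\ |\xi-\xi_0|/\la<\e\}$.

\begin{definition}\label{model}
A model is an operator $P=D_t+a^w+ib^w$ with
\begin{equation}\label{ab}
a=a_0+\delta c_1b_0,\qquad b=\delta c_2b_0,\qquad|c_2|\gtrsim1,
\end{equation}
where $a_0,b_0\in\la S^2_\la$ and $c_1,c_2\in S^2_\la$ are real functions of
$(t,x,\xi)$, subject to two conditions. First, near $z_0$,
\begin{equation}\label{br}
\{\tau+a,b\}=e_1+e_3b+e_4,\qquad|e_1|\lesssim|b|,\quad|e_4|\lesssim1,
\end{equation}
with real $e_1\in\la S^2_\la$, $e_3\in S^1_\la$, $e_4\in\la S^1_\la$.
Second, with $Q=\la\partial_\xi^2a_0(z_0)$, one of the following holds at
$z_0$:
\begin{itemize}
\item[(I)] $\delta=1$ and $Q$ has rank $\ge m$;
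\item[(II)] $b_0=0$, $|\partial_\xi b_0|\gtrsim1$, and the form $Q$ has rank
$\ge m-2$ on $(\partial_\xi b_0)^\perp$;
\item[(III)] $|b_0|\gtrsim\la$ and $Q$ has rank $\ge m-2$.
\end{itemize}
An $m$-admissible pair is allowed if $q>2$. The pair with $q=2$ is allowed
in case {\rm(III)}, and in case {\rm(II)} provided that
\begin{equation}\label{a5}
\la\partial_\xi^2b_0(z_0)\ \text{has rank}\ \ge m-2\ \text{on}\
(\partial_\xi b_0)^\perp.
\end{equation}
\end{definition}

The domain of $P$ is $\D=\{u:u,D_tu\in L^2\}$, and $P^*$ is again a model.
Throughout, $X=\psi^w$, where $\psi(t,x,\xi)$ is a cutoff supported in
$\Omega_\e$ and equal to $1$ on $\Omega_{\e/2}$, and $\e$ is small. Thus $X$
acts at each time by a selfadjoint operator $X(t)$, and $[P,X]=O(1)$.

\begin{prop}\label{main}
For a model, and two allowed pairs with $(q_1,q_2)\ne(2,2)$,
\[
\|X^9u\|_{Y_1}\lesssim\|Pu\|_{L^2+Y_2'}+\|u\|_{L^2},\qquad u\in\D.
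\]
In case {\rm(I)} with $b_0\equiv0$ this holds for any two $m$-admissible pairs.
\end{prop}

The power $9$ merely saves us a chain of nested cutoffs. In the rest of this
section we deduce the theorems from Proposition~\ref{main}.

A \emph{base point} is a point of $\Sre$ at which
$|\partial_\tau\pr|\gtrsim1$ and $|p|\ll\la$. Translating in $(t,x)$, we may
assume that it lies over $z_0$. Near it $\Sre$ is a graph $\tau=-a_0$, and we
let $b_0$ be the restriction of $\pim$ to this graph.

\begin{lemma}\label{prep}
Near a base point $p=e\,(\tau+a+ib)$, where $e\in S^2_\la$ is elliptic and
$a,b$ have the form \eqref{ab}.
\end{lemma}

\begin{proof}
Let $\theta\in C_0^\infty(\R)$ equal $1$ on $[-2,2]$. Put
$f(\omega)=\la^{-1}\theta(\omega)p(t,x,\la\omega,\xi)$, regarding
$(t,x,\xi)$ as parameters. The function
$g(w)=(e^{iw}\theta(\operatorname{Im}w)-1)/w$ is smooth on $\mathbb C$ and
bounded with all its derivatives, and $g(0)=i$. For $\omega\in\R$ and
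$w\in\mathbb C$ define
\begin{align*}
F(w)&=\frac1{2\pi}\int e^{isw}\,\theta(s\operatorname{Im}w)\hat f(s)\,ds,\\
E(\omega,w)&=\frac1{2\pi}\int e^{is\omega}\,s\,g(s(w-\omega))\hat f(s)\,ds.
\end{align*}
Since $\hat f$ decays rapidly with values in $S^2_\la$, all derivatives of
$F$ and $E$ in $(\omega,w)$ are bounded in $S^2_\la$. By construction
\[
F(w)-f(\omega)=(w-\omega)E(\omega,w),\qquad E(\omega,\omega)=f'(\omega).
\]
Hence at the base point $F$ is small, and its differential in $w$ is
multiplication by $f'=\partial_\tau p$. The implicit function theorem gives
a nearby zero $w=-(a+ib)/\la$ of $F$, of class $S^2_\la$ in the parameters.
The factorization follows with $e=E(\tau/\la,w)$. This is close to
$\partial_\tau p$, so $|\operatorname{Re}e|\gtrsim1$. Setting $\tau=-a_0$ in
the factorization gives $a-a_0+ib=i\delta b_0/e$, which is \eqref{ab} with
$c_1+ic_2=i/e|_{\tau=-a_0}$.
\end{proof}

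We extend the symbols globally by multiplying $a_0$, $b_0$, $c_1$ and
$c_2-c_2(z_0)$ by a cutoff with small support.

\begin{proof}[Proof of Theorems \ref{t1}--\ref{t4}]
By a partition of unity we may assume that $\chi$ has small support. Let
$\phi$ be a cutoff with slightly larger support, equal to $1$ near
$\supp\chi$. If $|p|\gtrsim\la$ on $\supp\phi$, then
$\phi^w=(\phi/p)^wp^w+O(\la^{-1})$, and \eqref{est} follows from (C1), (C2).
If $\chi$ is supported near a base point at which Lemma~\ref{prep} yields a
model, then
\[
P\phi^w=(\phi/e)^wp^w+O(1),
\]
and $\chi^w-\chi^wX^9\phi^w$ is negligible. So Proposition~\ref{main},
applied to $\phi^wu$, gives \eqref{est}. It remains to see that these two
cases suffice.

\emph{Curvature.} Diagonal norms are rotation invariant and have $q>2$. In
parts (a) we may therefore rotate so that $|\partial_\tau\pr|\gtrsim1$ at the
point under consideration. If a function vanishes on a submanifold, then its
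Hessian on the tangent space is, up to sign, the second fundamental form in
the direction of its gradient. We apply this to $\tau+a_0$ and $b_0$. Then
(A3) is a bound for the rank of $Q$. On $\Sigma$, condition (A2)$'$ gives
$|\partial_\xi b_0|\gtrsim1$, (A6)$'$ gives (II), and (A5)$'$ gives
\eqref{a5}.

\emph{Covering.} In Theorems \ref{t1} and \ref{t2} we use the points of
$\Sre$ where $|p|\ll\la$. They are of type (I).

In Theorem~\ref{t3} we use the points of $\Sigma$, after replacing $p$ by
$e^{i\vartheta}p$. This preserves the hypotheses. At a given point,
$\partial_\tau\operatorname{Re}(e^{i\vartheta}p)$ and a suitable minor of the
second fundamental form in the direction
$d_\zeta\operatorname{Re}(e^{i\vartheta}p)$ are bounded trigonometric
polynomials in $\vartheta$ of bounded degree, each with supremum $\gtrsim1$.
By compactness their product has supremum $\gtrsim1$. So for some
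$\vartheta$ we have a base point of type (II).

In Theorem~\ref{t4} the points of $\Sigma$ are of type (II). Away from the
neighbourhoods which they cover, $|\pr|+|\pim|\gtrsim\la$ by (A2)$'$. If
$\delta\gtrsim1$ we are done. If $\delta\ll1$, the remaining points of $\Sre$
are base points of type (III).

In each case (A2) or (A2)$'$, with the implicit function theorem, shows that
$|p|\gtrsim\la$ at the points not yet covered.

\emph{The bracket.} Let $c=\{\tau+a_0,b_0\}\in\la S^1_\la$. On $\Sre$ we have
$\{\pr,\pim\}=c\,\partial_\tau\pr$. We claim that $c=e_1+e_3b_0+e_4$, with
the properties listed in \eqref{br} and $b_0$ in place of $b$. In case (I)
restrict the real part of (A1)$'$ to $\Sre$; here $e_4\in\la S^1_\la$
because all the other terms belong to this class. In case (III) take
$e_3=c/b_0$ and $e_1=e_4=0$. In case (II) the set $b_0=0$ is a graph, say
$\xi_1=\beta$. Take $e_1=0$ and $e_4=c|_{\xi_1=\beta}$, which is bounded by
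(A1). Then $e_3=(c-e_4)/b_0\in S^1_\la$ by Taylor's formula in $\xi_1$.
Finally, by \eqref{ab} and Leibniz's rule,
$\{\tau+a,b\}-\delta c_2c\in bS^1_\la$. This proves \eqref{br}.
\end{proof}

\section{The real case}\label{real}

In this section the dimension $d$ is arbitrary, $h(t,x,\xi)$ is real, and
$S(t,s)$ is the unitary evolution of $D_t+h^w$. For each fixed $\la$ our
Hamiltonians lie in $S_{00}$, so $S(t,s)$ preserves the Schwartz space.

\subsection{Wave packets}
For $z=(x,\xi)$ let $L_z=(y-x,D_y-\xi)$. A function $\varphi(y)$ is a
\emph{packet at $z$} if $\|L_z^\alpha\varphi\|\lesssim_\alpha1$ for all
$\alpha$. By Sobolev embedding
$|\varphi(y)|\lesssim\langle y-x\rangle^{-N}$. The Gaussians
$\varphi_z=c_de^{i\xi y-|y-x|^2/2}$ are packets, and
$v=\int\langle v,\varphi_z\rangle\varphi_z\,dz$ for the right constant $c_d$.

\begin{lemma}\label{packet}
a) If $c\in S_{00}$ and $\varphi$ is a packet at $z$, then so is
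$\langle\dist(z,\supp c)\rangle^Nc^w\varphi$ for each $N$. Here the distance
is Euclidean.

b) Suppose that $|\partial_{x,\xi}^\alpha h|\lesssim_\alpha1$ for
$|\alpha|\ge2$, and let $z(t)$ be a Hamilton trajectory of $h$. Then
$S(t,s)\varphi_{z(s)}$ is a packet at $z(t)$ for $|t-s|\le1$.
\end{lemma}

\begin{proof}
For affine $l$, the symbols of $c^wl^w-(cl)^w$ and $[l^w,c^w]$ are constant
combinations of first derivatives of $c$. Hence $(c\,(\cdot-z)^\alpha)^w$
preserves packets at $z$. If $\varrho=\dist(z,\supp c)\ge1$, we multiply
and divide by $|\cdot-z|^{2N}$ to write
$c=\sum_{|\alpha|=N}c_\alpha(\cdot-z)^\alpha$ with
$c_\alpha\in\varrho^{-N}S_{00}$. This proves (a).

By Hamilton's equations the components of $[D_t+h^w,L_{z(t)}]$ have symbols
$\pm i(\partial h-\partial h(t,z(t)))$. By Taylor's formula these are
combinations of the components of $\cdot-z(t)$ with coefficients in $S_{00}$.
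Therefore
\[
[D_t+h^w,L_{z(t)}^\alpha]=\sum_{|\beta|\le|\alpha|}c_{\alpha\beta}^w
L_{z(t)}^\beta,\qquad c_{\alpha\beta}\in S_{00},
\]
and (b) follows from the energy inequality and Gronwall's lemma.
\end{proof}

Now let $h\in\la S^2_\la$. For $\la^{-1}\le T\le1$ and $R=(\la T)^{1/2}$ we
rescale the equation to one with Hamiltonian
$\tilde h=T\,h(s+Tt,Tx/R,R\xi/T)$. Symbols in $S^0_\la$ become bounded in
$S_{00}$, and
\begin{equation}\label{scale}
\partial_\xi^2\tilde h=\la\partial_\xi^2h,\qquad
|\partial_x^\alpha\partial_\xi^\beta\tilde h|\lesssim T^{\min(|\alpha|,2)}
\quad\text{for }|\alpha|+|\beta|\ge2.
\end{equation}

\begin{lemma}\label{speed}
Let $\phi_1,\phi_2\in S^0_\la$ be functions of $(x,\xi)$. Suppose that the
support of $\phi_1$ has diameter $\lesssim1$ and lies at distance $\ge\e$
from that of $\phi_2$. Then $\phi_2^wS(t,s)\phi_1^w=O(\la^{-1})$ for
$|t-s|\ll\e$.
\end{lemma}

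\begin{proof}
Rescale with $T=1$, which multiplies distances by $\la^{1/2}$. The norm is
at most $\int\|\phi_2^wS(t,s)\varphi_z\|\,\|\bar\phi_1^w\varphi_z\|\,dz$, and
by Lemma~\ref{packet} this is
\[
\lesssim\int\langle\dist(z(t),\supp\phi_2)\rangle^{-N}
\langle\dist(z,\supp\phi_1)\rangle^{-N}dz,\qquad z(s)=z.
\]
The flow has bounded speed in $(x,\xi/\la)$, so one of the two distances is
$\gtrsim\e\la^{1/2}$. Take $N$ large.
\end{proof}

\subsection{Mixed norm estimates}

\begin{prop}\label{str}
Let $h\in\la S^2_\la$, let $H$ be a matrix of rank $\ge m\ge1$, and let $\e$
be small. Let $W=\phi^w$, where $\phi(t,x,\xi)\in S^0_\la$ is real and
\[
|t|\le\e,\qquad|\xi-\xi_0|\le\e\la,\qquad|\la\partial_\xi^2h-H|\lesssim\e
\qquad\text{on }\supp\phi.
\]
Then for $m$-admissible pairs and all intervals $I$,
\begin{gather}
\|Wu\|_{L^q(I;L^r)}\lesssim\la^\rho\Big(\sup_I\|u\|+
\int_I\|(D_t+h^w)u\|\,dt\Big),\label{hom}\\
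\Big\|\int_{s<t}W(t)S(t,s)W(s)f(s)\,ds\Big\|_{L^{q_1}L^{r_1}}
\lesssim\la^{\rho_1+\rho_2}\|f\|_{L^{q_2'}L^{r_2'}}.\label{ret}
\end{gather}
\end{prop}

\begin{proof}
By Duhamel's formula and the Keel--Tao theorem, applied to $W(t)S(t,0)$
after dilating $(t,x)$ by $\la$, it suffices to show that
\begin{equation}\label{decay}
\|W(t)S(t,s)W(s)\|_{L^1\to L^\infty}\lesssim\la^d(\la T)^{-m/2},
\qquad0<T=t-s\le2\e.
\end{equation}
For $\la T\le1$ this follows from Bernstein's inequality. Otherwise we
rescale as above. Kernels are divided by $(\la/R)^d$, so the bound to be
proved becomes $R^{d-m}$. By Lemma~\ref{packet} the rescaled kernel at
$(y,y')$ is
\[
\lesssim\int\langle y'-x\rangle^{-N}\Big[\int\langle y-x(1)\rangle^{-N}
\langle\dist(z,\supp\phi(s))\rangle^{-N}d\xi\Big]dx,
\]
where $x(1)$ is the position at time $1$ of the trajectory from
$z=(x,\xi)$. We bound the bracket by $R^{d-m}$ for each $x$.

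The rescaled support lies in $|\xi-\tilde\xi_0|\le\e R$, with
$\tilde\xi_0=R\xi_0/\la$. Where the distance exceeds $\e R$ it is at least
$|\xi-\tilde\xi_0|/2$, so this region contributes $O(1)$. If any other $\xi$
remain, they lie in the ball $|\xi-\tilde\xi_0|\le2\e R$. In that case all
trajectories from $x$ with frequency in this ball stay within $O(\e)$ of
$\supp\phi$, in the original distance. Along them \eqref{scale} gives
$\tilde h_{\xi\xi}=H+O(\e)$ and $\tilde h_{x\xi},\tilde h_{xx}=O(\e)$. The
linearized Hamilton equations then yield
\[
\partial x(1)/\partial\xi=H+O(\e).
\]
Consequently, on this convex set, $m$ of the components of $x(1)$ are a
bi-Lipschitz function of $m$ of the components of $\xi$. Integration in
these gives $O(1)$, and integration in the others gives $O(R^{d-m})$.
\end{proof}

This proves the last assertion of Proposition~\ref{main}. Indeed, if
$b_0\equiv0$ and $Pu=f_0+f$, then $PXu=Xf+(Xf_0+[P,X]u)$. By Duhamel's
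formula, \eqref{ret} and \eqref{hom} bound the two contributions to $X^2u$.

\section{Descent}\label{descent}

We return to a model. For complex symbols, curvature is used only through
the next proposition. It does not involve the bracket condition.

\begin{prop}\label{desc}
For an allowed pair and any interval $I$,
\begin{multline}\label{pair}
\|Xu\|_{L^q(I;L^r)}\lesssim\la^\rho\sigma^{-\gamma}\Big(\sup_I\|u\|+
\int_I\|(D_t+a_0^w)u\|\,dt\\
+\sigma\int_I\big(\|b_0^wu\|+\|u\|\big)\,dt\Big).
\end{multline}
Here $\sigma=1$ in case {\rm(I)}, and $0<\sigma\le1$ in cases {\rm(II)} and
{\rm(III)}. If $q=2$ then every $\sigma>0$ is permitted.
\end{prop}

\begin{proof}
Case (I) is \eqref{hom}. In the other cases we add variables $y\in\R^2$ with
frequencies $\eta=\la\omega$, and set
\[
h=a_0+\omega_1(1+\omega_2)\,b_0,
\]
cutting off the coefficient of $b_0$ smoothly for $|\omega|\ge1$. At $z_0$
and $\omega=0$,
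\[
H=\la\,\partial^2_{\xi,\eta}h=
\begin{pmatrix}Q&\partial_\xi b_0&0\\
(\partial_\xi b_0)^T&0&b_0/\la\\0&b_0/\la&0\end{pmatrix}.
\]
Start from the minor of $Q$ of order $m-2$ given by Definition~\ref{model}.
In case (II), take the $\xi_1$ axis along $\partial_\xi b_0$ and adjoin the
rows and columns of $\xi_1,\eta_1$. This multiplies the minor by
$\pm|\partial_\xi b_0|^2$. In case (III), adjoin those of $\eta_1,\eta_2$.
This multiplies it by $\pm(b_0/\la)^2$. In both cases $H$ has rank $\ge m$.

Let $0<\sigma\le1$ and $\varphi(y)=\varphi_0(\sigma\la y_1,\la y_2)$, where
$\varphi_0\ne0$ is a fixed Schwartz function with spectrum in the ball of
radius $\e/2$. We apply \eqref{hom} in dimension $d+2$ to the function
$u\otimes\varphi$, with $\phi=\psi\,\psi_0(\omega)$, where $\psi_0$ is
supported in $|\omega|\le\e$ and equals $1$ for $|\omega|\le\e/2$. Then
$W(u\otimes\varphi)=Xu\otimes\varphi$. Since $|\omega_1|\le\sigma$ on the
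spectrum of $\varphi$,
\[
\|(D_t+h^w)(u\otimes\varphi)\|\lesssim
\big(\|(D_t+a_0^w)u\|+\sigma\|b_0^wu\|\big)\|\varphi\|_{L^2(\R^2)}.
\]
The two extra dimensions replace $\rho$ by $\rho+2\gamma$, while the ratio of
the $L^2$ and $L^r$ norms of $\varphi$ is a constant times
$(\sigma\la^2)^{-\gamma}$. This gives \eqref{pair}.

It remains to treat $q=2$ and $\sigma\ge1$. We claim that for each time $t_1$
\begin{equation}\label{fixed}
\|X(t_1)v\|_{L^r}^2\lesssim\la^{2\rho}\,\|v\|\,
\big(\|v\|+\|b_0^w(t_1)v\|\big).
\end{equation}
In case (II) repeat the argument above with $\sigma=1$. Replace both $a_0$
and $b_0$ by $b_0(t_1)$, and replace $\psi$ by $\psi(t_1)$ times a cutoff in
time. The required rank now comes from \eqref{a5}. Applying the result to the
constant function $v$, on an interval of length
$\frac\e2\|v\|/(\|v\|+\|b_0^w(t_1)v\|)$, gives \eqref{fixed}. In case (III)
Bernstein's inequality bounds $\|X(t_1)v\|_{L^r}$ by $\la^{\rho+1/2}\|v\|$.
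Since $b_0$ is elliptic, it also gives the bound
$\la^{\rho-1/2}(\|v\|+\|b_0^w(t_1)v\|)$. The product of the two is
\eqref{fixed}.

Integrating \eqref{fixed} over $I$ gives \eqref{pair} with $\sigma^{-1/2}$ in
place of $\sigma^{-\gamma}$. This is enough because $\gamma\le1/2$.
\end{proof}

\section{The dispersive estimates}\label{complex}

We now prove Proposition~\ref{main} in general. Write $A=a^w$, $B=b^w$ and
$C=[D_t+A,B]$, and let $S(t,s)$ be the evolution of $D_t+A$. All pairs in
this section are allowed. The pair $(\infty,2)$ is always allowed, and for it
$Y=L^\infty L^2$.

\subsection{Commutators}

\begin{lemma}\label{comm}
For small $\e$ and $|t|,|s|\le\e$,
\begin{gather}
\|C(t)X(t)v\|\lesssim\|B(t)X(t)v\|+\|v\|,\label{c1}\\
\|(B(s)S(s,t)-S(s,t)B(t))X(t)v\|\lesssim
|t-s|\big(\|B(t)X(t)v\|+\|v\|\big),\label{c2}\\
\|B(t)X(t)S(t,s)v\|\lesssim\|B(s)v\|+\|v\|.\label{c3}
\end{gather}
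\end{lemma}

\begin{proof}
Suppose that \eqref{br} holds on $\Omega_{2\e_0}$. Let $X_0,X_1$ be the
operators $X$ which correspond to $\e_0$ and to some $\e_1\ll\e_0$. For
$\e\le\e_0$, (C2) gives $BX=(\psi b)^w+O(1)$ and
\[
iCX=(\psi e_1)^w+e_3^wBX+(\psi e_4)^w+O(1),
\]
where $e_3$ has been cut off outside $\Omega_{\e_0}$. The third term is
$O(1)$ by (C3). The first is handled by Tataru's inequality, since
$|\psi e_1|\lesssim|\psi b|$. This proves \eqref{c1}.

Let $\e\le\e_1$ and $w(s)=S(s,t)X(t)v$. Lemma~\ref{speed} gives
$\|(1-X_0)w\|\lesssim\la^{-1}\|v\|$. As $B,C=O(\la)$, inequality \eqref{c1}
for $X_0$ implies $\|Cw\|\lesssim\|Bw\|+\|v\|$ at each time. Now
\[
B(s)w(s)-S(s,t)B(t)w(t)=i\int_t^sS(s,s')C(s')w(s')\,ds',
\]
and \eqref{c2} follows from Gronwall's lemma.

Finally let $\e\ll\e_1$. Taking adjoints in Lemma~\ref{speed}, we get
$X(t)S(t,s)=X(t)S(t,s)X_1(s)+O(\la^{-1})$. Since $[B,X]$ and $[B,X_1]$ are
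$O(1)$, \eqref{c3} follows from \eqref{c2} for $X_1$, with $s$ and $t$
exchanged.
\end{proof}

\subsection{The frozen equation}
Fix $|s|\le\e$, and put
\[
M=|B(s)|,\qquad(\U w)(t)=X(t)^2S(t,s)w(t).
\]

\begin{lemma}\label{frozen}
For $|t_0|\le\e$ we have $\|\U e^{-|t-t_0|M}v\|_Y\lesssim\|v\|$.
\end{lemma}

\begin{proof}
By \eqref{ab}, $\|(a-a_0)^wg\|+\delta\|b_0^wg\|\lesssim\|Bg\|+\|g\|$. Let
$w=e^{-|t-t_0|M}v$, so that $\|\partial_tw\|=\|Mw\|$. Apply \eqref{pair} with
$\sigma=\delta\kappa$ to $u(t)=X(t)S(t,s)w(t)$, and use \eqref{c3}. The
result is
\begin{equation}\label{free}
\|1_I\,\U w\|_{Y}\lesssim\kappa^{-\gamma}\Big((1+\kappa|I|)\sup_I\|w\|+
\kappa\int_I\|Mw\|\,dt\Big).
\end{equation}
This holds for $\kappa=1$, and for all $\kappa\ge1$ if $q=2$. The two sides
of $t_0$ are treated alike. We measure time from $t_0$ and estimate
$Vv=1_{[0,1]}\,\U e^{-tM}v$.

Suppose that $q>2$. The norm $\|V\|$ of $V:L^2(\R^d)\to Y$ is finite by
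Bernstein's inequality. Let $\mu\ge0$ be a median of the spectral measure of
$M$ associated with $v$. Split $v=v_<+v_=+v_>$ according to $M<\mu$, $M=\mu$
and $M>\mu$, so that $\|v_<\|,\|v_>\|\le2^{-1/2}\|v\|$. Then
\begin{align*}
\|Me^{-tM}(v_<+v_=)\|&\le\mu\|v\|&&\text{on }I_-=\{t\mu\le1\},\\
\|Me^{-tM}(v_=+v_>)\|&\le\mu e^{-t\mu}\|v\|&&\text{on }I_+=\{t\mu>1\}.
\end{align*}
By \eqref{free} with $\kappa=1$ these two contributions are
$\lesssim\|v\|$. What is left of $Vv$ is $1_{I_-}Vv_>+1_{I_+}Vv_<$, a sum of
terms with disjoint time supports. Hence
$\|V\|\le O(1)+2^{1/q-1/2}\|V\|$, and so $\|V\|\lesssim1$.

Suppose that $q=2$, so that $\gamma>0$. For $j,l\ge0$ let $v_j$ be the part
of $v$ where $2^j\le1+M<2^{j+1}$, and let $I_l=[2^{-l-1},2^{-l}]$. Then
\[
\|1_{I_l}Vv_j\|_Y\lesssim2^{-\gamma|j-l|}\|v_j\|.
\]
For $j\le l$ this is \eqref{free} with $\kappa=2^{l-j}$. For $j>l$ take
$\kappa=1$, which gives the factor $2^{j-l}\exp(-2^{j-l-2})$. Young's
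inequality in $\ell^2$ completes the proof.
\end{proof}

\subsection{A source at one time}

\begin{prop}\label{point}
Let $u,f\in L^2$, $g\in L^2(\R^d)$ and $|s|\le\e$. If
$Pu=f+g\,\delta_{t=s}$, then
\[
\|X^3u\|_Y\lesssim\|u\|_{L^2}+\|f\|_{L^2}+\|g\|.
\]
\end{prop}

\begin{proof}
The function $u_1=(t-s)Xu$ does not see the point source, so $u_1\in\D$ and
$\|Pu_1\|_{L^2}\lesssim\|u\|_{L^2}+\|f\|_{L^2}$. The identity
\[
\|Pu_1\|_{L^2}^2=\|(D_t+A)u_1\|_{L^2}^2+\|Bu_1\|_{L^2}^2+
\langle iCu_1,u_1\rangle
\]
and \eqref{c1} therefore give
\begin{equation}\label{weight}
\|(t-s)BXu\|_{L^2}\lesssim\|u\|_{L^2}+\|f\|_{L^2}.
\end{equation}

Let $w(t)=S(s,t)X(t)u(t)$. Then $X^3u=\U w$ and $(\partial_t-B(s))w=F$, where
\[
F=iS(s,t)PXu-\big(B(s)S(s,t)-S(s,t)B(t)\big)Xu.
\]
By \eqref{c2} and \eqref{weight}, $F$ is the sum of $iX(s)g\,\delta_{t=s}$ and
a function supported in $|t|\le\e$ whose norm in $L^2$, hence in $L^1L^2$,
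is $\lesssim\|u\|_{L^2}+\|f\|_{L^2}$. Let $\Pi$ be the spectral projection of
$B(s)$ onto $(-\infty,0)$. Since $w$ has compact support in time,
\[
w(t)=\int_{t_0<t}e^{-|t-t_0|M}\,\Pi F(t_0)\,dt_0-
\int_{t_0>t}e^{-|t-t_0|M}(1-\Pi)F(t_0)\,dt_0.
\]
Now apply $\U$, Minkowski's inequality and Lemma~\ref{frozen}.
\end{proof}

\subsection{General sources: Proof of Proposition \ref{main}}
Let $Z=X^3$ and $G=P^*(1+PP^*)^{-1}$. For $f\in L^2\cap Y_2'$ supported in
$|t|\le\e$, put $u_f=GZf\in\D$. Proposition~\ref{point} for $P^*$ and
Lemma~\ref{lsq} give
\begin{equation}\label{uf}
\|u_f\|_{L^2}+\|Pu_f-Zf\|_{L^2}\lesssim\|f\|_{Y_2'}.
\end{equation}
We show that $\mathcal Tf=Z^2u_f$ is bounded from $Y_2'$ to $Y_1$.

\emph{Traces.} Let $g\in L^2(\R^d)$ and $|s|\le\e$. By
Proposition~\ref{point} for the pair $(\infty,2)$, the functional
$u\mapsto\langle Z(s)u(s),g\rangle$ has norm $\lesssim\|g\|$ on $\D$, equipped
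with the graph norm of $P$. By the Riesz theorem
\[
\langle Z(s)u(s),g\rangle=\langle u,w_0\rangle+\langle Pu,w\rangle,\qquad
\|w_0\|_{L^2}+\|w\|_{L^2}\lesssim\|g\|.
\]
This says that $P^*w=-w_0+Z(s)g\,\delta_{t=s}$. Proposition~\ref{point} thus
gives $\|Zw\|_{Y_2}\lesssim\|g\|$. Taking $u=u_f$ and using \eqref{uf}, we
obtain
\begin{equation}\label{trace}
\sup_s\|Z(s)u_f(s)\|\lesssim\|f\|_{Y_2'}.
\end{equation}
By Bernstein's inequality, the norm $\|\mathcal T\|$ is therefore finite.

\emph{Separated supports.} Suppose that $f$ vanishes on a half line $J$ with
endpoint $s\in[-\e,\e]$. Then
\[
P(1_JZu_f)=1_J\big([P,Z]u_f+Z(Pu_f-Zf)\big)\pm iZ(s)u_f(s)\,\delta_{t=s}.
\]
By \eqref{uf}, \eqref{trace} and Proposition~\ref{point},
\begin{equation}\label{off}
\|1_J\mathcal Tf\|_{Y_1}\lesssim\|f\|_{Y_2'}.
\end{equation}

\emph{Bisection.} Choose $s$ so that $f_-=1_{t<s}f$ and $f_+=1_{t>s}f$ both
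have norm $2^{-1/q_2'}\|f\|_{Y_2'}$. The terms $1_{t>s}\mathcal Tf_-$ and
$1_{t<s}\mathcal Tf_+$ are bounded by \eqref{off}. The other two terms of
$\mathcal Tf$ have disjoint time supports. Hence
\[
\|\mathcal T\|\le O(1)+2^{1/q_1-1/q_2'}\|\mathcal T\|.
\]
The exponent is negative because $(q_1,q_2)\ne(2,2)$, so
$\|\mathcal T\|\lesssim1$.

To conclude, let $u\in\D$ and $Pu=f_0+f$ with $f_0\in L^2$ and $f\in Y_2'$.
Then $f\in L^2$, and we form $u_f$ from its restriction to $|t|\le\e$, which
does not change $Zf$. By \eqref{uf} the function $v=Zu-u_f$ satisfies
\[
\|v\|_{L^2}+\|Pv\|_{L^2}\lesssim\|u\|_{L^2}+\|f_0\|_{L^2}+\|f\|_{Y_2'}.
\]
Proposition~\ref{point} with $g=0$ bounds $Zv$ in $Y_1$ by the same quantity.
Since $X^9u=\mathcal Tf+Z^2v$, Proposition~\ref{main} follows, and with it
Theorems~\ref{t1}--\ref{t4}. \qed

\end{document}
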